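# Stochastic rounding in the numerical solution of nonlinear conservation laws in low precision: sharp error bounds through shocks

Claude

*Autonomous unpublished manuscript*

## Abstract

An explicit flow solver rounds its state at every timestep, so in low precision a finer mesh can give a worse answer. Croci and Giles showed that stochastic rounding (SR) largely prevents this for the heat equation, and asked what happens for hyperbolic and nonlinear problems.

We answer their question for monotone schemes for scalar conservation laws, in any dimension $d$ and for all data of bounded variation, shocks included. Let $u$ be the unit roundoff and $h$ the mesh size. For flux-splitting schemes in delta form, the SR solution is within $O(u+h^{1/2})$ of the entropy solution in $L^1$, with no condition linking $u$ and $h$. If the numerical viscosity is nondegenerate, the expected global rounding error on every mesh is $O(u^{3/4})$ in 1D, $O(u|\log u|^{1/2})$ in 2D and $O(u)$ for $d\ge3$. All three rates are attained. For general monotone fluxes, including Godunov's, we bound the total error by $O(u^{1/2}+h^{1/4})$. Round-to-nearest, by contrast, can freeze the solution once $h$ is of order $u$.

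## 1. Introduction

Sixteen-bit formats reduce the memory and time needed by large simulations, but a time-dependent solver commits a rounding error in every cell at every step. With round-to-nearest (RtN) these errors can add up coherently. SR rounds up or down at random so that the result is correct on average. It is increasingly available in hardware; see the surveys [7, 11].

The theory of SR is best developed for linear and multilinear computations, where the error is a martingale [4, 19]. For partial differential equations the closest work is that of Croci and Giles [8] on the heat equation. They bounded the accumulated effect of the dominant SR errors in $L^2$ by $O(u\Delta t^{-1/4})$ in 1D, $O(u|\log\Delta t|^{1/2})$ in 2D and $O(u)$ in 3D. The errors made in evaluating the increment were bounded only in the worst case. They left hyperbolic and nonlinear equations open, and warned that SR might be less effective there.

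Experiments show what is at stake. Half precision degrades wave simulations [13], and fp16 storage rounded at every step can fail to reproduce a blast wave [1]. SR mitigates half-precision errors in a shallow water model [20]. We know of no error analysis of SR for nonlinear hyperbolic equations.

There are three obstacles. A nonlinear flux turns unbiased errors into biased ones. Shocks rule out linearization about a smooth solution. Finally, rounding can increase the total variation, and the usual bound on the quadratic entropy it creates is $O(u^2/h)$, which diverges as $h\to0$.

Our contributions are as follows.

- **Entropy inequalities survive SR.** In conditional expectation, the rounded scheme satisfies every discrete Kruzhkov inequality with no error term, once the flux is replaced by its piecewise linear interpolant at the floating-point numbers (Lemma 3.2). This accounts for the errors in the increment as well as in the final addition.

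- **The total error is $O(u+h^{1/2})$**, in expectation and with high probability (Theorem 4.1). Up to a constant, this is the exact-arithmetic bound plus one rounding, however many steps are taken. A weaker bound holds for all monotone two-point fluxes (Theorem 4.3).

- **The heat equation rates of [8] hold through shocks, and they saturate.** With nondegenerate numerical viscosity, the rounding error obeys the same three rates in $L^1$. It also never exceeds a multiple of $u^{3/4}$, $u|\log u|^{1/2}$ or $u$, respectively (Theorem 4.2). These mesh-independent bounds are sharp (Theorem 5.1).

Several of our tools are classical. We use Kuznetsov's method [16] in the form due to Cockburn and Gremaud [3], which needs no regularity of the numerical solution. We also use the kinetic function of [17], weak BV estimates [12] and Nash's argument [18]. Subtracting a linear stochastic convolution is the device of Da Prato and Debussche [10]. Entropy inequalities in the mean appear in Rezakhanlou's hydrodynamic limit for conservative particle systems [21], and our one-dimensional variation bound was suggested by the tightness of voter model interfaces [5].

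Section 2 fixes the setting. Sections 3 and 4 treat local and global errors. Section 5 proves lower bounds and Section 6 concludes. Three auxiliary lemmas are proved in the appendices.

## 2. Preliminaries

### 2.1 Floating-point numbers and stochastic rounding

Let $F$ be a binary floating-point system with unit roundoff $u$. Fix a compact interval $I$ with endpoints in $F$, and let $M=\max_{a\in I}|a|$. A *gap* is an open interval between consecutive elements of $F$. Gaps in $I$ have length at most $2Mu$, and their lengths need not be equal.

If $a$ lies in a gap $(k,k')$, then $\operatorname{sr}(a)$ equals $k'$ with probability $(a-k)/(k'-k)$ and equals $k$ otherwise. On $F$ it is the identity. Each call uses fresh random numbers.

For a function $\varphi$ on $I$, let $\varphi^F$ be its piecewise linear interpolant at the points of $F$. Directly from the definition,
$$
\mathbb E\,\varphi(\operatorname{sr}(a))=\varphi^F(a),\qquad \operatorname{Var}\operatorname{sr}(a)\le 2Mu\,|a-k|\quad\text{for all }k\in F. \tag{2.1}
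$$

### 2.2 Numerical discretization of the conservation law

On the unit torus $\mathbb T^d$ we consider
$$
\partial_tv+\nabla\cdot f(v)=0,\qquad v(0)=v_0,\qquad 0\le t\le T .
$$
Here $f:I\to\mathbb R^d$ has a Lipschitz derivative, and $v_0$ has bounded variation and values in $I$. No convexity is assumed. We write $\|\cdot\|_p$ for the $L^p(\mathbb T^d)$ norm.

The entropy solution [14, 15] takes values in $I$. For every constant $c\in I$ it satisfies, in distributions,
$$
\partial_t|v-c|+\nabla\cdot q(c,v)\le0,\qquad q(c,k)=\operatorname{sgn}(k-c)\,(f(k)-f(c)). \tag{2.2}
$$
It also satisfies
$$
\|v(t,\cdot+y)-v(t)\|_1\le C|y|,\qquad \|v(t)-v(s)\|_1\le C|t-s|. \tag{2.3}
$$

Let $h=1/K$ with $K\ge4$. Set $\Delta t=\lambda h$, $t^n=n\Delta t$ and $N=\lfloor T/\Delta t\rfloor$. Grid functions are identified with piecewise constant functions, and $U^0$ consists of the cell averages of $v_0$. For a stencil $\mathcal S\subset\{\pm e_1,\dots,\pm e_d\}$, a flux-splitting scheme is
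$$
U^{n+1}_j=H(U^n)_j=U^n_j+\sum_{e\in\mathcal S}\Delta_eU^n_j,\qquad \Delta_eU_j=\phi_e(U_{j+e})-\phi_e(U_j), \tag{2.4}
$$
where $\sum_{e\in\mathcal S}e\,\phi_e'=-\lambda f'$.

Put $\mathcal S_0=\mathcal S\cup\{0\}$, $\phi_0(a)=a-\sum_{e\in\mathcal S}\phi_e(a)$ and $p_e=\phi_e'$. Then
$$
H(U)_j=\sum_{e\in\mathcal S_0}\phi_e(U_{j+e}),\qquad \sum_{e\in\mathcal S_0}p_e=1 .
$$
We assume monotonicity with a strict CFL condition:

**(A1)** For $e\in\mathcal S_0$, the functions $p_e$ are nonnegative and $L$-Lipschitz on $I$, and $p_0\ge\mu>0$.

The main examples are the Lax–Friedrichs flux, $\phi_e(a)=\frac\lambda2(\alpha a-e\cdot f(a))$, and the Engquist–Osher flux, $p_e=\lambda(-e\cdot f')_+$.

Write $\operatorname{osc}_jU=\sum_{e\in\mathcal S}|U_{j+e}-U_j|$. It is classical [6, 16] that $U^n$ takes values in $I$ and that
$$
\|\operatorname{osc}U^n\|_1\le Ch,\qquad \|U^n-v(t^n)\|_1\le Ch^{1/2}\qquad(n\le N). \tag{2.5}
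$$

Constants may depend on $d$, $T$, $\lambda$, $I$, $f$, the variation of $v_0$ and the constants in the assumptions. They never depend on $u$, $h$ or $n$.

## 3. Local rounding error analysis

### 3.1 The delta form implementation

As in [8], the increment is computed from first differences and then added to the stored value. We set $\widehat U^0_j=\operatorname{sr}(U^0_j)$, and let $\mathcal F_n$ be the history up to time $t^n$.

**(A2)** The computed solution satisfies
$$
\widehat U^{n+1}_j=\operatorname{sr}(Y^n_j),\qquad Y^n_j=\widehat U^n_j+\sum_{e\in\mathcal S}(1+\theta^n_{j,e})\,\Delta_e\widehat U^n_j ,
$$
with $|\theta^n_{j,e}|\le c_\theta u\le\mu/2$. Given $\mathcal F_n$, the vectors $(\theta^n_{j,e})_e$ have mean zero and are independent for different $j$.

The case $\theta=0$ models an exact increment with low-precision storage. The assumption also covers codes in which *every* operation is stochastically rounded, provided that underflow is ignored, as it is in [8].

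To see this, let each cell evaluate $\Delta_eU_j$ as $U_{j+e}-U_j$ times a divided difference of $\phi_e$. For Burgers' equation with the Lax–Friedrichs flux this is
$$
\Delta_{\pm1}U_j=\tfrac\lambda2\,(U_{j\pm1}-U_j)\big(\alpha\mp\tfrac12(U_{j\pm1}+U_j)\big).
$$
Suppose that $\phi_e$ is a polynomial with representable coefficients and that $p_e\ge\mu$. Evaluate the divided difference without reusing any rounded intermediate value. Induction on the expression tree shows that the result is unbiased. Its absolute error, and hence its relative error, is $O(u)$.

Each remaining operation multiplies some of the terms by a factor $1+O(u)$ of conditional mean one [4]. Thus (A2) holds. For other fluxes it suffices that the computed divided difference be unbiased with relative error $O(u)$.

Define the local error $\varepsilon^n=\widehat U^{n+1}-H(\widehat U^n)$ and the global rounding error $E^n=\widehat U^n-U^n$.

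**Lemma 3.1.** *Under (A1) and (A2), $\widehat U^n$ takes values in $F\cap I$. Given $\mathcal F_n$, the $\varepsilon^n_j$ are independent with mean zero, and*
$$
|\varepsilon^n_j|\le Cu,\qquad \mathbb E[(\varepsilon^n_j)^2\mid\mathcal F_n]\le Cu\operatorname{osc}_j\widehat U^n .
$$

*Proof.* Fix $n$ and $j$. Set $\tilde\phi_e=(1+\theta^n_{j,e})\phi_e$ for $e\in\mathcal S$, and $\tilde\phi_0=\mathrm{id}-\sum_{e\in\mathcal S}\tilde\phi_e$. Their derivatives satisfy $\tilde p_e\ge p_e/2$ and $\tilde p_0\ge\mu/2$, and
$$
Y^n_j=\sum_{e\in\mathcal S_0}\tilde\phi_e(\widehat U^n_{j+e}). \tag{3.1}
$$
This map is monotone and preserves constants. Hence $Y^n_j$ lies between the smallest and largest stencil values. These values belong to $F$, so $\operatorname{sr}(Y^n_j)$ lies between them too.

The remaining claims follow from (A2), from $|\Delta_e\widehat U^n_j|\le\operatorname{osc}_j\widehat U^n$, and from (2.1) with $k=\widehat U^n_j$. ∎

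### 3.2 Stochastic rounding preserves the entropy inequalities

Let $q_e(c,k)=|\phi_e(k)-\phi_e(c)|$ and $q_e^F(c,k)=|\phi_e^F(k)-\phi_e^F(c)|$. Since the $\phi_e$ are nondecreasing,
$$
\sum_{e\in\mathcal S}e\,q_e=-\lambda q . \tag{3.2}
$$

**Lemma 3.2.** *Under (A1) and (A2), for every $k\in I$,*
$$
\mathbb E\big[|\widehat U^{n+1}_j-k|\,\big|\,\mathcal F_n\big]\le|\widehat U^n_j-k|+\sum_{e\in\mathcal S}\big(q_e^F(\widehat U^n_{j+e},k)-q_e^F(\widehat U^n_j,k)\big).
$$

*Proof.* First let $k\in F$. Then $|\cdot-k|$ is affine on every gap, so by (2.1) the final rounding does not change its mean. By (3.1),
$$
\begin{aligned}
|Y^n_j-k|&\le\sum_{e\in\mathcal S_0}|\tilde\phi_e(\widehat U^n_{j+e})-\tilde\phi_e(k)|\\
&=|\widehat U^n_j-k|+\sum_{e\in\mathcal S}(1+\theta^n_{j,e})\big(q_e(\widehat U^n_{j+e},k)-q_e(\widehat U^n_j,k)\big).
\end{aligned}
$$
Taking the conditional expectation removes $\theta$. Since $q_e=q_e^F$ on $F\times F$, this proves the claim for $k\in F$.

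All computed values lie in $F$, so both sides of the claim are affine in $k$ on the closure of each gap. It therefore holds for all $k\in I$. ∎

### 3.3 Round-to-nearest freezes the solution

Stagnation also occurs for hyperbolic problems. Let $I=[5/4,7/4]$, where all gaps have length $2u$. Suppose that $\sum_{e\in\mathcal S}\max p_e\le1/4$ and that $h\operatorname{Lip}(v_0)\le u$. Use RtN throughout, with $|\theta^n_{j,e}|\le1/2$.

Neighbouring values of $\widehat U^0$ then differ by at most $2u$. Every computed increment is at most $3u/4$ in size, and it is rounded away. So $\widehat U^n=\widehat U^0$ for all $n$, and the error is of order one unless $v$ is stationary.

## 4. Global rounding error analysis

Our sharpest bounds need numerical viscosity in every direction:

**(A3)** For each $l$, the stencil contains $e_l$ or $-e_l$, and $p_e\ge\mu$ on $I$ for all $e\in\mathcal S$.

This holds for the Lax–Friedrichs flux with $\alpha>\max_{l}\max_I|f_l'|$. It also holds for the upwind scheme when no $f_l'$ vanishes on $I$. Table 1 defines the rates.

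| | $d=1$ | $d=2$ | $d\ge3$ |
|---|---|---|---|
| $\sigma_d(h)$ | $h^{-1/4}$ | $\lvert\log h\rvert^{1/2}$ | $1$ |
| $\beta_d(u)$ | $u^{3/4}$ | $u\lvert\log u\rvert^{1/2}$ | $u$ |

*Table 1. Under (A1)–(A3), the expected $L^1$ rounding error is $O(u\sigma_d(h))$, and it is $O(\beta_d(u))$ uniformly in $h$.*

**Theorem 4.1 (total error).** *Assume (A1) and (A2). For every $s\ge0$, with probability at least $1-e^{-s^2}$,*
$$
\max_{n\le N}\|\widehat U^n-v(t^n)\|_1\le C\big(u+h^{1/2}+s\,u\,h^{(d-1)/2}\big).
$$
*In particular, the expectation of the left side is at most $C(u+h^{1/2})$.*

**Theorem 4.2 (rounding error).** *Assume (A1) and (A2), and let $n\le N$.*

*(a) We have $\mathbb E\|E^n\|_1\le C\min\{uh^{-1/2},\,u+h^{1/2}\}\le 2Cu^{1/2}$.*

*(b) If (A3) also holds, then $\mathbb E\|E^n\|_1\le C\min\{u\sigma_d(h),\,u+h^{1/2},\,\beta_d(u)\}$.*

The last theorem concerns general monotone two-point fluxes $g_e$, indexed by $e\in\mathcal S=\{\pm e_1,\dots,\pm e_d\}$. We require $g_e(a,b)$ to be nondecreasing in $a$, nonincreasing in $b$ and $L_g$-Lipschitz in each variable, with
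$$
g_e(a,a)=e\cdot f(a),\qquad g_{-e}(b,a)=-g_e(a,b).
$$
The increments in (2.4) become $\Delta_eU_j=\lambda\big(e\cdot f(U_j)-g_e(U_j,U_{j+e})\big)$.

**Theorem 4.3 (general monotone fluxes).** *For such a scheme, assume $16d\lambda L_g\le1$, and assume (A2) with $c_\theta u\le1/2$. Then for $n\le N$,*
$$
\mathbb E\|\widehat U^n-v(t^n)\|_1\le C(u^{1/2}+h^{1/4}).
$$

All errors are at most $2M$, so in the proofs we may assume that $u$ is below any fixed threshold.

### 4.1 Distance to the entropy solution

*Proof of Theorem 4.1.* Let $\omega\ge0$ be a periodized mollifier of width $\rho$, so that $\int\omega=1$ and $\|\nabla\omega\|_1\le C/\rho$. Write $v^n=v(t^n)$ and $\omega_e=\omega(\cdot-he)$, and set
$$
\langle\omega,\psi\rangle=\iint\omega(x-y)\psi(x,y)\,dx\,dy,\qquad \Phi^n=\big\langle\omega,|\widehat U^n(x)-v^n(y)|\big\rangle .
$$
By (2.3),
$$
\big|\Phi^n-\|\widehat U^n-v^n\|_1\big|\le C\rho,\qquad \Phi^0\le C(u+h+\rho). \tag{4.1}
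$$

Suppose that $\psi(x,y)=\Psi(x,v^{n+1}(y))$, where each $\Psi(x,\cdot)$ is $\Lambda$-Lipschitz. Then
$$
|\langle\omega_e-\omega,\psi\rangle|\le C\Lambda h,\qquad |\langle\omega_e-\omega+he\cdot\nabla\omega,\psi\rangle|\le C\Lambda h^2/\rho . \tag{4.2}
$$
Indeed, moving the shift to the variable $y$ turns the two pairings into
$$
\langle\omega,\psi(x,y-he)-\psi(x,y)\rangle\quad\text{and}\quad\int_0^h\langle e\cdot\nabla\omega,\psi(x,y)-\psi(x,y-re)\rangle\,dr ,
$$
and (2.3) applies to both.

From now on $q$, $q_e$ and $q_e^F$ are evaluated at $(\widehat U^n(x),v^{n+1}(y))$. Apply Lemma 3.2 with $k=v^{n+1}(y)$ and shift the variable $x$ to get
$$
\mathbb E[\Phi^{n+1}\mid\mathcal F_n]\le\big\langle\omega,|\widehat U^n(x)-v^{n+1}(y)|\big\rangle+\sum_{e\in\mathcal S}\langle\omega_e-\omega,q_e^F\rangle . \tag{4.3}
$$

For the first term, use (2.2) on $[t^n,t^{n+1}]$ with $c=\widehat U^n(x)$ and test function $\omega(x-\cdot)$. Replace $v(t)$ by $v^{n+1}$ in the flux term, using (2.3). This gives
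$$
\big\langle\omega,|\widehat U^n(x)-v^{n+1}(y)|\big\rangle\le\Phi^n-\lambda h\langle\nabla\omega,q\rangle+Ch^2/\rho . \tag{4.4}
$$

For the second term, note that $|(\phi_e^F)'-p_e|\le2MLu$. So $q_e^F-q_e$ is $Cu$-Lipschitz in its second argument. Apply the first bound of (4.2) to $q_e^F-q_e$ and the second to $q_e$. With (3.2), this gives
$$
\sum_{e\in\mathcal S}\langle\omega_e-\omega,q_e^F\rangle\le\lambda h\langle\nabla\omega,q\rangle+C(hu+h^2/\rho).
$$
The first-order terms cancel, leaving
$$
\mathbb E[\Phi^{n+1}\mid\mathcal F_n]\le\Phi^n+C(hu+h^2/\rho). \tag{4.5}
$$

Take $\rho=h^{1/2}$. Summing (4.5) and using (4.1), we obtain
$$
\|\widehat U^n-v^n\|_1\le C(u+h^{1/2})+\sum_{m<n}\big(\Phi^{m+1}-\mathbb E[\Phi^{m+1}\mid\mathcal F_m]\big).
$$
Now $\Phi^{m+1}$ is a sum over $j$ of $h^d$-Lipschitz functions of $\widehat U^{m+1}_j$. By Lemma 3.1, the last sum is a martingale with at most $Nh^{-d}$ increments, each bounded by $Cuh^d$. Their squared bounds add up to at most $Cu^2h^{d-1}$. The maximal Azuma–Hoeffding inequality completes the proof. ∎

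**Remark 4.1 (the limit at fixed precision).** Let $v^F$ be the entropy solution for the polygonal flux $f^F$. If we compare with $v^F$ instead of $v$, the term $hu$ disappears from (4.5). Hence
$$
\mathbb E\|\widehat U^n-v^F(t^n)\|_1\le\mathbb E\|\widehat U^0-v_0\|_1+Ch^{1/2}.
$$
If $v_0$ takes values in $F$, the first term on the right is $O(h)$, because $\mathbb E|\operatorname{sr}(a)-a|\le2\operatorname{dist}(a,F)$. So at fixed precision the scheme converges as $h\to0$. Its limit is Dafermos's polygonal approximation [9], with the floating-point numbers as breakpoints.

### 4.2 Distance to the exact-arithmetic solution

Theorem 4.1 and (2.5) already give
$$
\mathbb E\|E^n\|_1\le C(u+h^{1/2}). \tag{4.6}
$$
To obtain bounds that vanish with $u$, we use a smoothed absolute value. For $0<\delta\le1$ let
$$
\eta(a)=\frac{a^2}{2\delta}\ \ \text{for }|a|\le\delta,\qquad \eta(a)=|a|-\frac\delta2\ \ \text{otherwise}.
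$$
Extend each $p_e$ to $\mathbb R$ by constants outside $I$. The Jacobian $P$ of $H$ at $U$ has entries $P_{j,j+e}=p_e(U_{j+e})$, and its columns sum to one.

**Lemma 4.4.** *Assume (A1). Let $U,w,z$ be grid functions, and put $w'=H(U+w+z)-H(U)-Pz$. If $z=0$ or if (A3) holds, then*
$$
\|\eta(w')\|_1\le\|\eta(w)\|_1+C\big(\delta\|\operatorname{osc}U\|_1+\delta\|z\|_2^2+\delta^{-1}\|z\|_4^4\big).
$$

The proof is in Appendix A.

*Proof of Theorem 4.2(a).* Apply Lemma 4.4 with $U=U^n$, $w=E^n$ and $z=0$, so that $E^{n+1}=w'+\varepsilon^n$. Since $\eta''\le1/\delta$, Lemma 3.1 and (2.5) give
$$
\mathbb E\|\eta(E^{n+1})\|_1\le\mathbb E\|\eta(E^n)\|_1+C(\delta h+u^2/\delta).
$$
Hence $\mathbb E\|E^n\|_1\le C(u+\delta+u^2/(h\delta))$. Take $\delta=uh^{-1/2}$; if this exceeds one, the bound is trivial. Combine the result with (4.6). ∎

For part (b) we subtract from $E^n$ a linear response to the local errors. The Jacobians $P^n$ at $U^n$ are unsuitable for this, because they concentrate mass in shocks. We damp them by setting
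$$
A^n_{ji}=\frac{P^n_{ji}}{\max\{1,\sum_{i'}P^n_{ji'}\}},\qquad \kappa^n_i=1-\sum_jA^n_{ji}.
$$
These matrices are deterministic. Their row and column sums are at most one, and $A^n_{j,j+e}\ge\mu/(2d+1)$ for $e\in\mathcal S_0$.

The matrix $P^n-A^n$ is nonnegative. Its column sums are $\kappa^n_i$, and its row sums are at most $L\operatorname{osc}_jU^n$. By (2.5), the total damping is therefore bounded:
$$
\sum_{n<N}\|\kappa^n\|_1\le C. \tag{4.7}
$$

Let $G^{n,m}=A^{n-1}\cdots A^m$, with $G^{n,n}$ the identity.

**Lemma 4.5.** *Assume (A1) and (A3), and let $0\le m\le n\le N$. Every entry of $G^{n,m}$, and the squared Euclidean norm of every row and column, is at most $C(n-m+1)^{-d/2}$.*

The proof is in Appendix B.

*Proof of Theorem 4.2(b), apart from the bound $u^{3/4}$.* Define
$$
z^n=\sum_{m<n}G^{n,m+1}\varepsilon^m,\qquad w^n=E^n-z^n,\qquad Z=u\sigma_d(h).
$$
Ordered by time and then by cell, the $\varepsilon^m_i$ are martingale differences. By Lemmas 3.1 and 4.5, the sum of the squared increments of $z^n_j$ is almost surely at most
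$$
Cu^2\sum_{l=1}^Nl^{-d/2}\le CZ^2 .
$$
Burkholder's inequality [2] bounds $\mathbb E(z^n_j)^4$ by a constant times the second moment of this sum. Thus
$$
\mathbb E(z^n_j)^2\le CZ^2,\qquad \mathbb E(z^n_j)^4\le CZ^2\,\mathbb E(z^n_j)^2 . \tag{4.8}
$$

Since $z^{n+1}=A^nz^n+\varepsilon^n$, the local errors cancel in the equation for $w$:
$$
w^{n+1}=H(U^n+w^n+z^n)-H(U^n)-P^nz^n+(P^n-A^n)z^n .
$$
The last term has $L^1$ norm at most $\|\kappa^nz^n\|_1$. Also, $\eta$ is $1$-Lipschitz and $|w^0|\le Cu$. Summing Lemma 4.4 over the timesteps yields
$$
\begin{aligned}
\mathbb E\|E^n\|_1\le{}&\mathbb E\|z^n\|_1+C(u+\delta)+\sum_{m<n}\mathbb E\|\kappa^mz^m\|_1\\
&+C\sum_{m<n}\big(\delta\,\mathbb E\|z^m\|_2^2+\delta^{-1}\mathbb E\|z^m\|_4^4\big).
\end{aligned}\tag{4.9}
$$

If $Z^2\le h$, take $\delta=Z$. By (4.7) and (4.8), the right side is at most $C(Z+Z^3/h)\le CZ$. If $Z^2>h$, then (4.6) gives the bound $CZ$. So $\mathbb E\|E^n\|_1\le Cu\sigma_d(h)$ on every mesh.

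For $d\ge2$, use this bound when $h\ge u^2$ and use (4.6) when $h<u^2$. The result is $C\beta_d(u)$. ∎

### 4.3 The exponent 3/4 in one dimension

For $d=1$, the bound $Cu^{3/4}$ follows from $Cuh^{-1/4}$ when $h\ge u$, and from (4.6) when $h\le u^{3/2}$. In between we use the variance bound of Lemma 3.1: rounding errors arise only where neighbouring values differ. The next lemma limits how often that happens.

**Lemma 4.6.** *Assume (A1)–(A3) and $d=1$. If $u$ is small enough and $u^{3/2}\le h\le u$, then*
$$
\sum_{n<N}\mathbb E\|\operatorname{osc}\widehat U^n\|_1\le C .
$$

The proof is in Appendix C.

*End of the proof of Theorem 4.2(b).* Let $u^{3/2}\le h\le u$, and write $b^m_i=\mathbb E(\varepsilon^m_i)^2$. Lemmas 3.1 and 4.6 give
$$
b^m_i\le Cu^2,\qquad h\sum_{m<N}\sum_ib^m_i\le Cu . \tag{4.10}
$$
By orthogonality,
$$
\mathbb E(z^n_j)^2=\sum_{m<n}\sum_i(G^{n,m+1}_{ji})^2\,b^m_i .
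$$
Call a term *recent* if $n-m\le1/u$, and *old* otherwise. By the row bound of Lemma 4.5, the recent terms add up to at most $Cu^{3/2}$ for every $n$ and $j$. We now estimate the terms of (4.9).

*The linear response.* By the column bound, the old terms contribute at most $Cu^{1/2}h\sum_{m,i}b^m_i\le Cu^{3/2}$ to $\mathbb E\|z^n\|_2^2$. Hence $\mathbb E\|z^n\|_1\le Cu^{3/4}$.

*The damping.* For old terms we have $(G^{n,m+1}_{ji})^2\le Cu^{1/2}G^{n,m+1}_{ji}$. Moreover,
$$
\sum_j\kappa^n_jG^{n,m+1}_{ji}=\sum_jG^{n,m+1}_{ji}-\sum_jG^{n+1,m+1}_{ji},
$$
and the sum of this over $n>m$ telescopes to at most one. Using (4.7) for the recent terms and (4.10) for the old ones, we get
$$
h\sum_{n<N}\sum_j\kappa^n_j\,\mathbb E(z^n_j)^2\le Cu^{3/2}.
$$
The Cauchy–Schwarz inequality and (4.7) then give $\sum_{n<N}\mathbb E\|\kappa^nz^n\|_1\le Cu^{3/4}$.

*The nonlinear terms.* The column bound and (4.10) give
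$$
\sum_{n<N}\mathbb E\|z^n\|_2^2\le CN^{1/2}u\le Cuh^{-1/2}.
$$
By (4.8), $\sum_{n<N}\mathbb E\|z^n\|_4^4\le Cu^3/h$. Take $\delta=u^{3/4}$. Since $h\ge u^{3/2}$, the last sum in (4.9) is at most $C(u+u^{3/4})$. ∎

### 4.4 General monotone fluxes

*Proof of Theorem 4.3.* Each $\Delta_eU_j$ is nondecreasing in $U_{j+e}$ and $2\lambda L_g$-Lipschitz in $U_j$. So for fixed $\theta$, the map $\widetilde H_j:\widehat U^n\mapsto Y^n_j$ is monotone and preserves constants. As in Lemma 3.1, the solution stays in $F\cap I$, and the local errors are centred and $O(u)$.

Monotonicity gives $|\widetilde H_j(U)-k|\le\widetilde H_j(U\vee k)-\widetilde H_j(U\wedge k)$. The argument of Lemma 3.2 then yields, for all $k\in I$,
$$
\mathbb E\big[|\widehat U^{n+1}_j-k|\,\big|\,\mathcal F_n\big]\le|\widehat U^n_j-k|-\lambda\sum_eQ_e^F(\widehat U^n_j,\widehat U^n_{j+e};k).
$$
Here $Q_e(a,b;k)=g_e(a\vee k,b\vee k)-g_e(a\wedge k,b\wedge k)$, and $Q_e^F$ is its interpolant in $k$.

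Let $\Gamma_e(a,b)$ be the maximum of $|g_e(a,b)-e\cdot f(k)|$ over $k$ between $a$ and $b$. If $a',b'$ lie between $a,b$ in the same order, then $g_e(a',b')$ lies between $e\cdot f(a')$ and $g_e(a,b)$. It follows that
$$
|Q^F_e(a,b;k)-e\cdot q(a,k)|\le2\Gamma_e(a,b)+Cu . \tag{4.11}
$$

Let $\Gamma^n$ be the grid function with components $\Gamma_{e_l}(\widehat U^n_j,\widehat U^n_{j+e_l})$, $l=1,\dots,d$. In (4.3), the last sum is now $\lambda\sum_l\langle\omega_{-e_l}-\omega,Q^F_{e_l}\rangle$. Use (4.11) and $\|\omega_{-e_l}-\omega\|_1\le Ch/\rho$ to replace $Q^F_{e_l}$ by $e_l\cdot q$. Then (4.2) and (4.4) give
$$
\mathbb E[\Phi^{n+1}\mid\mathcal F_n]\le\Phi^n+Ch\rho^{-1}\big(h+u+\|\Gamma^n\|_1\big). \tag{4.12}
$$

It remains to bound $\Gamma^n$. For $k$ between $a$ and $b$, the function $\operatorname{sgn}(a-b)(g_e(a,b)-e\cdot f(k))$ is nonnegative and $L_g$-Lipschitz. Its maximum is $\Gamma_e\le L_g|a-b|$. Therefore
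$$
\int_b^a(g_e(a,b)-e\cdot f(k))\,dk\ge\frac{\Gamma_e^2}{4L_g}.
$$
Sum this over the edges of the mesh, where the integrals of $f$ cancel by periodicity. Since also $|\Delta_eU_j|\le\lambda\Gamma_e$,
$$
\|H(\widehat U^n)\|_2^2\le\|\widehat U^n\|_2^2-\Big(\frac{\lambda}{2L_g}-4d\lambda^2\Big)\|\Gamma^n\|_2^2\le\|\widehat U^n\|_2^2-\frac\lambda{4L_g}\|\Gamma^n\|_2^2 .
$$
The local errors add at most $Cu^2$ to the expected squared norm at each step. Hence $\sum_{n<N}\mathbb E\|\Gamma^n\|_2^2\le C(1+u^2/h)$, and so
$$
h\sum_{n<N}\mathbb E\|\Gamma^n\|_1\le C(u+h^{1/2}).
$$
Sum (4.12), use (4.1), and take $\rho=(u+h^{1/2})^{1/2}$. ∎

## 5. Sharpness of the estimates

Both terms in the bound $u+h^{1/2}$ are needed. A constant state in the middle of a gap has error of order $u$. For a linear flux we have $\mathbb E\widehat U^n=U^n$, so the sharp exact-arithmetic rate $h^{1/2}$ [22] is also a lower bound for SR.

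The mesh-independent rates are attained by a smooth solution. Take $I=[5/4,7/4]$, $T=1$ and
$$
f(a)=(a,\dots,a),\qquad v_0(x)=\tfrac32+\tfrac14\sin2\pi x_1 .
$$
Use the upwind scheme $\mathcal S=\{-e_1,\dots,-e_d\}$, $\phi_e(a)=\lambda a$, with fixed $\lambda\le1/(4d)$. It satisfies (A1) and (A3).

**Theorem 5.1.** *For this problem there are constants $c,c_1>0$ with the following property. If $u$ is small enough and $c_1u/2\le h\le c_1u$, then every implementation satisfying (A2) has*
$$
\max_{n\le N}\mathbb E\|E^n\|_1\ge c\,\beta_d(u).
$$

*Proof.* Here $H$ is a constant matrix $P$, and $P^l$ now denotes its $l$th power. With $\varepsilon^{-1}=E^0$,
$$
E^n=\sum_{m=-1}^{n-1}P^{n-1-m}\varepsilon^m,\qquad \mathbb E\widehat U^n=U^n .
$$
Consider the quadratic form
$$
\mathcal D(g)=\|g\|_2^2-\|Pg\|_2^2=\tfrac12\sum_{e,e'\in\mathcal S_0}p_ep_{e'}\|g_{\cdot+e}-g_{\cdot+e'}\|_2^2 .
$$
For small $h$ and $n\le N$, $U^n$ is a constant plus a sine wave of amplitude between $1/8$ and $1/4$. Thus $\mathcal D(U^n)\le Ch^2$ and $\|U^n_{\cdot-e_1}-U^n\|_1\ge ch$.

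Differences of computed values are integer multiples of $2u$. By Jensen's inequality,
$$
\mathbb E\,\mathcal D(\widehat U^n)\ge cu\,\mathbb E\|\widehat U^n_{\cdot-e_1}-\widehat U^n\|_1\ge cuh .
$$
If $c_1$ is small enough, it follows that
$$
\mathbb E\,\mathcal D(E^n)=\mathbb E\,\mathcal D(\widehat U^n)-\mathcal D(U^n)\ge cu^2 .
$$

Let $V_n=\mathbb E\|E^n\|_2^2$ and $b_m=\mathbb E\|\varepsilon^m\|_2^2$. Then $V_0=b_{-1}$ and $V_{n+1}=V_n-\mathbb E\,\mathcal D(E^n)+b_n$. Since $V_n\ge0$,
$$
\sum_{m=-1}^{n-1}b_m\ge cnu^2 .
$$

By orthogonality and translation invariance, $V_n=\sum_{m=-1}^{n-1}b_m\gamma_{n-1-m}$, where $\gamma_l$ is the squared Euclidean norm of a row of $P^l$. Such a row is the law of a random walk after $l$ steps. By Chebyshev's inequality, half of its mass lies on at most $C(l+1)^{d/2}$ sites. Hence $\gamma_l\ge c(l+1)^{-d/2}$.

With $N'=\lfloor N/2\rfloor$, we obtain
$$
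\sum_{n=0}^NV_n\ge\Big(\sum_{m=-1}^{N'-1}b_m\Big)\Big(\sum_{l=0}^{N'}\gamma_l\Big)\ge cNu^2\sigma_d(h)^2 .
$$
So $V_n\ge cZ^2$ for some $n\le N$, where $Z=u\sigma_d(h)$. The argument for (4.8) gives $\mathbb E\|E^n\|_4^4\le CZ^4$. By Hölder's inequality,
$$
\mathbb E\|E^n\|_1\ge V_n^{3/2}\big(\mathbb E\|E^n\|_4^4\big)^{-1/2}\ge cZ .
$$
Finally, $Z$ is comparable to $\beta_d(u)$ because $h$ is comparable to $u$. ∎

## 6. Conclusions

For monotone discretizations of scalar conservation laws, neither nonlinearity nor shocks undo the benefit of SR. The reason is that SR preserves the mean of every Kruzhkov entropy whose kink is a floating-point number. For flux-splitting schemes, the total error is therefore $O(u+h^{1/2})$ on every mesh. With nondegenerate numerical viscosity, the worst rounding error over all meshes is of order $u^{3/4}$ in 1D, $u|\log u|^{1/2}$ in 2D and $u$ in higher dimensions.

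We do not claim that the rates in Theorems 4.2(a) and 4.3 are optimal. Our model assumes exact SR and unbiased increments, so the bias caused by using few random bits [11] needs separate treatment. Systems and high-order schemes remain open, since in general they lack the Kruzhkov inequalities on which the analysis rests.

## Appendix A. Proof of Lemma 4.4

Sums over $e$ run over $\mathcal S_0$. Let
$$
\chi(\zeta,a)=\mathbf 1_{0<\zeta<a}-\mathbf 1_{a<\zeta<0},\qquad B(a,b)=\int_b^a(\eta'(\zeta)-\eta'(b))\,d\zeta\ge0 ,
$$
and define
$$
\Xi_j(\zeta)=\sum_ep_e(U_{j+e}+\zeta)\,\chi(\zeta,w_{j+e}),\qquad R_{e,i}=\int_0^{z_i}\big(p_e(U_i+w_i+s)-p_e(U_i)\big)\,ds .
$$
Then $w'_j=\int\Xi_j\,d\zeta+r_j$, where $r_j=\sum_eR_{e,j+e}$. Moreover,
$$
\sum_eR_{e,i}=0,\qquad |R_{e,i}|\le|z_i|\min\{1,L(|w_i|+|z_i|)\}.
$$

Since $\eta(a)=\int\eta'(\zeta)\chi(\zeta,a)\,d\zeta$, we have the identity
$$
\eta(w_j')=\int\eta'\,\Xi_j\,d\zeta+\eta'(w_j')r_j-\int\big(\eta'(\zeta)-\eta'(w_j')\big)\big(\Xi_j(\zeta)-\chi(\zeta,w_j')\big)\,d\zeta . \tag{A.1}
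$$
We sum (A.1) over $j$ and treat its three terms in turn.

*First term.* Because $\sum_ep_e=1$, its sum equals $\sum_j\eta(w_j)$.

*Third term.* Write
$$
\Xi_j-\chi(\zeta,w_j')=\sum_ep_e(U_{j+e}+\zeta)\big(\chi(\zeta,w_{j+e})-\chi(\zeta,w_j')\big)+\Big(\sum_ep_e(U_{j+e}+\zeta)-1\Big)\chi(\zeta,w_j').
$$
The product $(\eta'(\zeta)-\eta'(b))(\chi(\zeta,a)-\chi(\zeta,b))$ is nonnegative and integrates to $B(a,b)$. The last bracket in the display is at most $L\operatorname{osc}_jU$ in size, and
$$
\int|\eta'(\zeta)-\eta'(b)|\,|\chi(\zeta,b)|\,d\zeta=b\eta'(b)-\eta(b)\le\delta/2 .
$$
So the third term of (A.1), with its sign, is at most $L\delta\operatorname{osc}_jU$. This proves the lemma when $z=0$, since then $r=0$. Under (A3), the third term is at most
$$
L\delta\operatorname{osc}_jU-\mu\sum_eB(w_{j+e},w_j').
$$

*Second term.* Because $\sum_eR_{e,i}=0$,
$$
\sum_j\eta'(w_j')r_j=\sum_{j,e}R_{e,j+e}\big(\eta'(w_j')-\eta'(w_{j+e})\big).
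$$
Fix $j$ and $e$, and abbreviate
$$
a=w_{j+e},\quad b=w_j',\quad z=z_{j+e},\quad R=R_{e,j+e},\quad D=|\eta'(a)-\eta'(b)|\le2 .
$$
It suffices to prove
$$
|R|D\le\mu B(a,b)+C(\delta z^2+z^4/\delta). \tag{A.2}
$$

Since $\eta'$ is monotone and $1/\delta$-Lipschitz, $B(a,b)\ge\delta D^2/2$. If $|a|\ge2\delta$, then $\eta'$ equals $\eta'(a)$ between $a/2$ and $a$, and so $B(a,b)\ge|a|D/2$.

If $4L|z|>\mu$, then $|R|D\le2|z|\le Cz^4$, and (A.2) follows. Otherwise, $L|z||a|D\le\frac\mu2B(a,b)$ whenever $|a|\ge2\delta$. Hence for every $a$, Young's inequality gives
$$
|R|D\le\frac\mu2B(a,b)+L(2\delta|z|+z^2)D\le\frac\mu2B(a,b)+\frac{\mu\delta}4D^2+\frac{L^2(2\delta|z|+z^2)^2}{\mu\delta}.
$$
This implies (A.2). ∎

## Appendix B. Proof of Lemma 4.5

Let $|\cdot|_p$ denote unweighted norms, and set $|\nabla g|^2=\sum_{j,l}(g_{j+e_l}-g_j)^2$. Let $A$ be one of the $A^n$. Its row sums are at most one, so
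$$
(Ag)_j^2\le\sum_iA_{ji}g_i^2-\sum_{e\in\mathcal S}A_{jj}A_{j,j+e}(g_{j+e}-g_j)^2 .
$$
Its column sums are also at most one. Therefore
$$
|Ag|_1\le|g|_1,\qquad |Ag|_2^2\le|g|_2^2-c|\nabla g|^2 .
$$

For an integer $1\le\ell\le K$, compare $g$ with its moving average over cubes of side $\ell$. This gives the Nash inequality
$$
|g|_2^2\le2d\ell^2|\nabla g|^2+2\ell^{-d}|g|_1^2 .
$$

Let $y_l$ be the squared norm of a fixed column of $G^{m+l,m}$. Then $y_0=1$, the sequence is nonincreasing, and
$$
y_{l+1}\le y_l-c\ell^{-2}(y_l-2\ell^{-d}).
$$
While $y_l\ge4\ell^{-d}$, each step reduces it by a factor $1-c\ell^{-2}/2$. It thus takes at most $C\ell^2$ steps to fall from $4(\ell/2)^{-d}$ to $4\ell^{-d}$. Summing over dyadic $\ell\le K$ gives
$$
y_l\le C(l+1)^{-d/2}+CK^{-d}.
$$
Since $l\le N\le CK$, the first term dominates.

The transposed matrices have the same properties with stencil $-\mathcal S$, which gives the row bound. For the entries, split the product at its midpoint and apply the Cauchy–Schwarz inequality. ∎

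## Appendix C. Proof of Lemma 4.6

**Step 1: a two-point inequality.** Let $X_j(k)=\mathbf 1_{\widehat U^n_j>k}$. We claim that for $i\ne j$,
$$
\begin{aligned}
\mathbb E\big[|\widehat U^{n+1}_i-\widehat U^{n+1}_j|\,\big|\,\mathcal F_n\big]\le{}&\int_I\sum_{e,e'\in\mathcal S_0}p_e(k)p_{e'}(k)\,|X_{i+e}(k)-X_{j+e'}(k)|\,dk\\
&+Cu\big(\operatorname{osc}_i\widehat U^n+\operatorname{osc}_j\widehat U^n\big).
\end{aligned}\tag{C.1}
$$

Condition also on the $\theta$'s. Let $\tilde p_e$ and $\tilde p'_{e'}$ be the perturbed weights of cells $i$ and $j$ from Lemma 3.1; they are at least $\mu/2$. Let $J$ be the integral in (C.1) with $p_ep_{e'}$ replaced by $\tilde p_e\tilde p'_{e'}$. Averaging $J$ over the independent $\theta$'s recovers that integral. So it suffices to bound $\mathbb E|\operatorname{sr}(Y^n_i)-\operatorname{sr}(Y^n_j)|$ by $J$ plus the error term. There are three cases.

*Case 1: $Y^n_i$ and $Y^n_j$ are not in a common gap.* Some element of $F$ lies weakly between them, so rounding preserves their order. The expectation then equals $|Y^n_i-Y^n_j|$. This is at most $J$, because (3.1) gives
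$$
Y^n_i=\min I+\int_I\sum_{e\in\mathcal S_0}\tilde p_e(k)X_{i+e}(k)\,dk ,
$$
and likewise for $Y^n_j$.

*Case 2: they share a gap, and $|\widehat U^n_{i+e}-\widehat U^n_{j+e'}|\ge8Mu/\mu^2$ for some $e,e'$.* Then $J\ge2Mu$, which is at least the length of the gap.

*Case 3: neither case applies.* All values in the two stencils then lie in an interval of length $Cu$. Write $Y^n_i=\sum_{e\in\mathcal S_0}c_e\widehat U^n_{i+e}$, where $c_e$ is a divided difference of $\tilde\phi_e$ for $e\in\mathcal S$, and $\sum_ec_e=1$. On that interval $|c_e-\tilde p_e(k)|\le Cu$, so all $c_e$ are nonnegative for small $u$. Define $c'_{e'}$ likewise for cell $j$.

If $\varphi$ is convex, so is $\varphi^F$. By (2.1) and Jensen's inequality,
$$
\mathbb E\,\varphi(\operatorname{sr}(Y^n_i))\le\sum_ec_e\,\varphi(\widehat U^n_{i+e}).
$$
Applying this in each cell gives
$$
\mathbb E|\operatorname{sr}(Y^n_i)-\operatorname{sr}(Y^n_j)|\le\int_I\sum_{e,e'}c_ec'_{e'}|X_{i+e}(k)-X_{j+e'}(k)|\,dk .
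$$
If $k$ lies outside the range of each stencil, the factor $|X_{i+e}-X_{j+e'}|$ does not depend on $e,e'$, so this integrand equals that of $J$. The remaining $k$ form a set of measure at most $\operatorname{osc}_i\widehat U^n+\operatorname{osc}_j\widehat U^n$, on which the weights differ by $O(u)$. This proves (C.1).

**Step 2: a weighted sum over separations.** For $r\in\mathbb Z$ let
$$
D^n(r,k)=\mathbb E\sum_j|X_{j+r}(k)-X_j(k)|,\qquad D^n(r)=\int_ID^n(r,k)\,dk=\mathbb E\sum_j|\widehat U^n_{j+r}-\widehat U^n_j| .
$$
These quantities are even in $r$ and vanish at $r=0$.

Put $W_s(k)=\sum_{e-e'=s}p_e(k)p_{e'}(k)$. This is a symmetric probability distribution on $|s|\le2$, and $W_{\pm1}\ge\mu^2$ by (A3). For $0<|r|<K$, summing (C.1) gives
$$
D^{n+1}(r)\le\int_I\sum_sW_s(k)\,D^n(r+s,k)\,dk+CuD^n(1). \tag{C.2}
$$

Let $R=\lceil h^{-1/2}\rceil$, so that $3\le R<K$ for small $u$. Since $u\le h^{1/2}$, Theorem 4.1 and (2.3) imply, for $|r|\le R+1$ and $n\le N$,
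$$
D^n(r)\le C|r|+Ch^{-1}(u+h^{1/2})\le CR . \tag{C.3}
$$

Set $\tau(r)=(R-|r|)_+$ and $\pi=\tau-R\,\mathbf 1_{r=0}$, so that $\pi\ge0$ and $\pi(0)=0$. For $r\ne0$,
$$
(W*\pi-\pi)(r)=(W*\tau-\tau)(r)-RW_r .
$$
The function $\tau$ is concave on $[-R,R]$ and $1$-Lipschitz. Hence $W*\tau-\tau$ is at most $2$ when $\big||r|-R\big|\le1$, and it is nonpositive elsewhere.

Multiply (C.2) by $\pi(r)$ and sum over $r$. Using $D^n(0,k)=0$, the bound $\sum_r\pi(r)\le R^2$ and (C.3), we obtain
$$
\sum_r\pi(r)\big(D^{n+1}(r)-D^n(r)\big)\le-\big(2\mu^2R-CuR^2\big)D^n(1)+CR .
$$
Since $h\ge u^{3/2}$, we have $uR\le2u^{1/4}$. For small $u$, the coefficient in brackets is therefore at least $\mu^2R$. Sum over $n<N$, and use (C.3) at $n=0$, to get
$$
\mu^2R\sum_{n<N}D^n(1)\le C(R^3+NR).
$$
Thus $\sum_{n<N}D^n(1)\le C/h$. The lemma follows because $\mathbb E\|\operatorname{osc}\widehat U^n\|_1\le2hD^n(1)$. ∎
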